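# Two characters suffice: a short proof of the Runde–Spronk theorem on Fourier–Stieltjes algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Runde and Spronk proved that a locally compact group $G$ is compact if and only if $B(G)$, or equivalently $B_r(G)$, is operator $C$-amenable for some $C<5$. We give an elementary proof. If $G$ is not compact, we write down two distinct characters $\chi,\varepsilon$ of $B(G)$ with $\|2\chi-\varepsilon\|\le 1$. Pairing an approximate diagonal with $(2\chi-\varepsilon)\otimes(2\chi-\varepsilon)$ then gives $C\ge 2^2+1^2=5$. No decomposition of $B(G)$ and no theorem about amenability is used.

## 1. The theorem and its earlier proofs

Let $\mathcal A$ be a completely contractive Banach algebra. Write $\hat\otimes$ for the operator space projective tensor product and $\Delta:\mathcal A\hat\otimes\mathcal A\to\mathcal A$ for the multiplication map, which is contractive. The algebra is *operator $C$-amenable* if there is a net $(d_\alpha)$ in $\mathcal A\hat\otimes\mathcal A$ such that
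$$
\|d_\alpha\|\le C,\qquad f\cdot d_\alpha-d_\alpha\cdot f\to0,\qquad f\,\Delta d_\alpha\to f\qquad(f\in\mathcal A).
$$
Here $f\cdot(a\otimes b)=fa\otimes b$ and $(a\otimes b)\cdot f=a\otimes bf$. We call such a net an *approximate diagonal bounded by $C$*.

**Theorem** (Runde–Spronk [8, Theorem 3.2]). *For a locally compact group $G$, the following are equivalent.*

1. *$G$ is compact.*
2. *$B_r(G)$ is operator $C$-amenable for some $C<5$.*
3. *$B(G)$ is operator $C$-amenable for some $C<5$.*

*When these conditions hold, one can take $C=1$.*

The constant $5$ is optimal: it is attained by the non-compact groups $\mathbb Q_p\rtimes\mathbb Z_p^\times$ [9].

### Earlier proofs

The proof in [8] splits $B(G)$ into its almost periodic part and its purely infinite-dimensional part. To show that the second part is an ideal, it uses the structure of the minimal ideal of the weakly almost periodic compactification of $G$, together with Walter's description of the spectrum of $B(G)$. It then distributes $\hat\otimes$ over operator space $\ell^1$-sums and estimates the four resulting corners of an approximate diagonal.

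For $B_r(G)$, that proof also uses the heredity of operator amenability for complemented ideals, Ruan's theorem on $A(G)$ [7], and Hulanicki's theorem. The compact case is read off from Ruan's proof.

The shortest earlier route I know combines two later papers. Ghandehari, Hatami and Spronk [5, Theorem 2.2] bound the amenability constant of a graded algebra from below by mapping it onto a semilattice algebra; the two-element semilattice has constant $5$. Spronk [11, §1] constructs such maps on $B(G)$ from central idempotents in a semigroup compactification of $G$. This replaces the four corner estimates, but it still requires a decomposition of $B(G)$ as an $\ell^1$-sum of a subalgebra and an ideal.

### What is new

The new point is that the decomposition is unnecessary. The earlier arguments need a character of $B(G)$ that is a nontrivial *central projection* in the von Neumann algebra $B(G)^*$. We show that a nontrivial *positive* character is enough, because $0\le S\le I$ already implies $\|2S-I\|\le1$. Such a character is given by a one-line formula.

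This removes the almost periodic theory, the semigroup structure theory and the operator space direct sums. The whole lower bound is Step 1 below. Section 4 records two strengthenings that come from the same argument.

Several ingredients are known. Walter [12] studied the positive elements of the spectrum of $B(G)$. Evaluating a diagonal at a pair of characters is a standard device; see, for example, [10, §4]. Step 2 is the usual argument that a bounded approximate identity forces $1\in B_r(G)$. Step 3 is the construction of [7] and [1], specialized to compact groups and verified directly. Steps 2 and 3 are written out so that no implication rests on a quoted amenability theorem.

## 2. Standard facts

We use only the following facts. The first two are from Eymard [4], and the last two are from [3, §7.1 and Theorem 7.2.4]. We write $e$ for the identity of $G$, $|V|$ for the left Haar measure of $V$, and $\lambda$ for the left regular representation.

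**(F1)** $B(G)$ is the Banach algebra, under pointwise operations, of all functions $f(x)=\langle\pi(x)v,w\rangle$, where $\pi$ is a strongly continuous unitary representation of $G$. The norm $\|f\|$ is the infimum of $\|v\|\|w\|$ over all such expressions. In particular, $\|f\|_\infty\le\|f\|$.

**(F2)** The Fourier algebra $A(G)$ and the reduced Fourier–Stieltjes algebra $B_r(G)=C_r^*(G)^*$ are closed ideals of $B(G)$, with $A(G)\subseteq B_r(G)$. A function $f\in B(G)$ lies in $B_r(G)$ if and only if, for some $M$,
$$
\Big|\int_G fg\Big|\le M\|\lambda(g)\|\qquad(g\in C_c(G)),
$$
and then $M=\|f\|$ works. For each compact $K\subseteq G$, some compactly supported $u\in A(G)$ equals $1$ on $K$.

As usual, $B(G)=C^*(G)^*$ has the dual operator space structure, which $A(G)$ and $B_r(G)$ inherit.

**(F3)** If $\varphi,\psi$ are bounded functionals on an operator space $E$, then
$$
|(\varphi\otimes\psi)(d)|\le\|\varphi\|\,\|\psi\|\,\|d\|\qquad(d\in E\hat\otimes E).
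$$

**(F4)** The rule $(f\otimes g)(x,y)=f(x)g(y)$ identifies $A(G)\hat\otimes A(G)$ isometrically with $A(G\times G)$. We need this only for compact $G$, in Step 3.

## 3. Proof of the theorem

### Step 1. If $G$ is not compact and $B(G)$ is operator $C$-amenable, then $C\ge5$.

Since $G$ is not compact, some ultrafilter on $G$ contains the complements of all compact sets. Write $\lim_x$ and $\lim_y$ for limits along this ultrafilter. For $f\in B(G)$ put
$$
\varepsilon(f)=f(e),\qquad \chi(f)=\lim_x\lim_y f(x^{-1}y),\qquad \theta=2\chi-\varepsilon .
$$
Both $\varepsilon$ and $\chi$ are bounded, linear, multiplicative and unital. Fix a compactly supported $u\in B(G)$ with $u(e)=1$. Then $\varepsilon(u)=1$, while $\chi(u)=0$ because the inner limit vanishes for every $x$.

We claim that $\|\theta\|\le1$. Let $f=\langle\pi(\cdot)v,w\rangle$, and let the contraction $T$ be the limit $\lim_x\pi(x)$ in the weak operator topology. Then
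$$
\chi(f)=\lim_x\lim_y\langle\pi(y)v,\pi(x)w\rangle=\langle Tv,Tw\rangle .
$$
Since $0\le T^*T\le I$, it follows that
$$
|\theta(f)|=|\langle(2T^*T-I)v,w\rangle|\le\|v\|\|w\|.
$$
By (F1), this proves the claim.

For $\varphi,\psi\in\{\varepsilon,\chi\}$ and $d\in B(G)\hat\otimes B(G)$, checking on elementary tensors gives
$$
\begin{aligned}
(\varphi\otimes\varphi)(d)&=\varphi(\Delta d),\\
(\varphi\otimes\psi)(u\cdot d-d\cdot u)&=\big(\varphi(u)-\psi(u)\big)\,(\varphi\otimes\psi)(d).
\end{aligned}\tag{$*$}
$$
Let $(d_\alpha)$ be an approximate diagonal bounded by $C$, so that $\Delta d_\alpha\to1$. By $(*)$, the numbers $(\varphi\otimes\psi)(d_\alpha)$ tend to $1$ if $\varphi=\psi$ and to $0$ if $\varphi\neq\psi$. Hence, by (F3),
$$
C\ \ge\ |(\theta\otimes\theta)(d_\alpha)|
=\big|(4\,\chi\otimes\chi-2\,\chi\otimes\varepsilon-2\,\varepsilon\otimes\chi+\varepsilon\otimes\varepsilon)(d_\alpha)\big|\ \longrightarrow\ 5 .
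$$

### Step 2. If $B_r(G)$ is operator $C$-amenable, then $B_r(G)=B(G)$.

Let $(d_\alpha)$ be an approximate diagonal for $B_r(G)$ bounded by $C$, and put $a_\alpha=\Delta d_\alpha$. Given $g\in C_c(G)$, choose $u\in A(G)$ equal to $1$ on the support of $g$. Since $ua_\alpha\to u$, we have $a_\alpha\to1$ uniformly on that support. Therefore
$$
\Big|\int_G g\Big|=\lim_\alpha\Big|\int_G a_\alpha g\Big|\le C\,\|\lambda(g)\| .
$$
By (F2), the ideal $B_r(G)$ contains $1$, so it equals $B(G)$.

### Step 3. If $G$ is compact, then $B_r(G)=B(G)$ is operator $1$-amenable.

By (F2) we have $1\in A(G)$, so $A(G)=B_r(G)=B(G)$. The same holds for $G\times G$. Thus (F4) gives $B(G)\hat\otimes B(G)=B(G\times G)$, and $\Delta$ becomes restriction to the diagonal.

The conjugation-invariant open neighbourhoods $V$ of $e$ form a base at $e$. Indeed, if $U\ni e$ is open, the conjugates of the points of $G\setminus U$ form a compact set missing $e$, and its complement is such a $V\subseteq U$. Direct these neighbourhoods by reverse inclusion, and put
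$$
\xi=|V|^{-1/2}1_V,\qquad d_V(x,y)=\int_G\xi(x^{-1}ty)\,\xi(t)\,dt .
$$
Haar measure on $G$ is bi-invariant, so $d_V$ is a coefficient of a unitary representation of $G\times G$ at the unit vector $\xi\in L^2(G)$. Hence $\|d_V\|\le1$. The invariance of $V$ gives $d_V(x,x)=1$, that is, $\Delta d_V=1$.

Now let $f=\langle\pi(\cdot)v,w\rangle$, with $\pi$ acting on $H$. Define a continuous unitary representation $\sigma$ of $G\times G$ on $L^2(G;H)$, and two isometries $J,J':H\to L^2(G;H)$, by
$$
(\sigma(x,y)F)(t)=\pi(x)F(x^{-1}ty),\qquad (Jh)(t)=\xi(t)h,\qquad (J'h)(t)=\xi(t)\pi(t)h .
$$
Then
$$
\langle\sigma(x,y)Jv,Jw\rangle=f(x)\,d_V(x,y),\qquad
\langle\sigma(x,y)J'v,J'w\rangle=d_V(x,y)\,f(y).
$$
The first identity is immediate, and the second holds because $\langle\pi(x)\pi(x^{-1}ty)v,\pi(t)w\rangle=f(y)$. Subtracting and applying (F1) to $G\times G$, we get
$$
\|f\cdot d_V-d_V\cdot f\|\le\|Jv-J'v\|\,\|w\|+\|v\|\,\|Jw-J'w\| .
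$$
This tends to $0$ as $V$ shrinks, since $\|Jh-J'h\|\le\sup_{t\in V}\|h-\pi(t)h\|$ for every $h\in H$. So $(d_V)$ is an approximate diagonal bounded by $1$.

Step 3 proves $(1)\Rightarrow(2)$ with $C=1$. Step 2 proves $(2)\Rightarrow(3)$ with the same constant. Step 1 proves $(3)\Rightarrow(1)$. ∎

## 4. Two strengthenings

Nothing in this section is needed for the theorem.

Step 1 uses only one test function $u$, and it uses the tensor norm only through (F3). It therefore gives a quantitative statement for the Banach space injective norm
$$
\|d\|_\vee=\sup\{|(\varphi\otimes\psi)(d)|:\|\varphi\|,\|\psi\|\le1\}\le\|d\|.
$$

**Proposition 1.** *Let $G$ be non-compact, and let $u\in B(G)\cap C_0(G)$ satisfy $u(e)=1$. Then every $d\in B(G)\hat\otimes B(G)$ with $\Delta d=1$ satisfies*
$$
\|d\|_\vee+2\,\|u\cdot d-d\cdot u\|_\vee\ \ge\ 5 .
$$
*Equality holds if $d=1\otimes1$ and $u$ is positive definite.*

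*Proof.* We still have $\varepsilon(u)=1$ and $\chi(u)=0$. Put $c=u\cdot d-d\cdot u$ and $s=(\varepsilon\otimes\chi+\chi\otimes\varepsilon)(d)$. By $(*)$,
$$
(\theta\otimes\theta)(d)=5-2s,\qquad
(\varepsilon\otimes\theta-\theta\otimes\varepsilon)(c)=2(\varepsilon\otimes\chi-\chi\otimes\varepsilon)(c)=2s .
$$
Adding these and using $\|\theta\|,\|\varepsilon\|\le1$ gives the inequality. If $u$ is positive definite, then $\|u\|=u(e)=1$, so for $d=1\otimes1$ the left side is at most $1+2\cdot2=5$. ∎

The argument also applies to the algebra $M_{cb}A(G)\supseteq B(G)$ of completely bounded multipliers of $A(G)$. By [2, 6], its elements are the continuous functions $f$ of the form
$$
f(x^{-1}y)=\langle P(y),Q(x)\rangle\qquad(x,y\in G),
$$
where $P,Q$ are bounded continuous maps from $G$ to a Hilbert space. The norm of $f$ is the infimum of $\|P\|_\infty\|Q\|_\infty$ over all such expressions.

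**Proposition 2.** *If $G$ is not compact and $M_{cb}A(G)$ is operator $C$-amenable, then $C\ge5$.*

*Proof.* Define $\varepsilon,\chi,\theta$ on $M_{cb}A(G)$ by the formulas of Step 1. Only the bound $\|\theta\|\le1$ needs a new proof. With $f,P,Q$ as above, let $p$ be the weak limit of $P$ along the ultrafilter. Then $\chi(f)=\lim_x\langle p,Q(x)\rangle$, and $f(e)=\langle P(x),Q(x)\rangle$ for all $x$. Hence
$$
\theta(f)=\lim_x\langle2p-P(x),Q(x)\rangle .
$$
Moreover,
$$
\lim_x\|2p-P(x)\|^2=4\|p\|^2-4\|p\|^2+\lim_x\|P(x)\|^2\le\|P\|_\infty^2 .
$$
So $|\theta(f)|\le\|P\|_\infty\|Q\|_\infty$, and the rest of Step 1 applies unchanged. ∎
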